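\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\D}{\mathfrak D}
\newcommand{\OO}{\mathcal O}
\newcommand{\K}{\mathcal K}
\newcommand{\e}{\mathbf e}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\depth}{\operatorname{depth}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\title[The range of validity of the Kumar--Thomsen conjectures]
{The range of validity of the Kumar--Thomsen conjectures for $sl_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kumar and Thomsen proposed two conjectures on orbit closures of principal
nilpotent pairs as a framework for the $n!$ result. For $sl_n$, we decide both
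for every partition other than a box with both sides at least $3$. They hold
exactly for the hooks, the partitions $(p,p)$ and $(p+1,p)$, and their duals.
For boxes, the first conjecture is Ginzburg's original one, and we show that it
fails for all large boxes. We also show that the second conjecture becomes true
for every partition if the orbit closure is replaced by the scheme theoretic
asymptotic cone of the associated semisimple orbit.
\end{abstract}

\maketitle

\section{Introduction}

A partition $\sigma$ of $n$ determines an alternating polynomial
$\Delta_\sigma$ in $2n$ variables, and with it the Gorenstein algebra
$A_\sigma$ of constant coefficient differential operators modulo those
annihilating $\Delta_\sigma$. The $n!$ result, conjectured by Garsia and Haiman
\cite{GH} and proved by Haiman \cite{H1}, says that $\dim A_\sigma=n!$. The
partition also determines a principal nilpotent pair $\e_\sigma$ in $sl_n$, in
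the sense of Ginzburg. Up to conjugation and transposition, every such pair
arises in this way \cite[Theorem 5.6]{G1}.

Let $G=GL_n$, with diagonal torus $T$. Following Kostant's theorem on the
nilpotent cone, Ginzburg conjectured that the coordinate ring of
$\overline{G\cdot\e_\sigma}$ is isomorphic to $\C[G/T]$ as a $G$-module
\cite[Conjecture 2.5]{G1}. Extending an example of Panyushev and Str\o mme,
Kumar and Thomsen \cite{KT} showed that this can only hold when $\sigma$ is a
box. They replaced the orbit closure by the union $\OO_\sigma$ of the orbit
closures of $\e_\sigma$ and of its transpose, which changes nothing for a box.
Their first conjecture is that $\C[\OO_\sigma]\simeq\C[G/T]$. Their second and
main conjecture concerns the coordinate ring $\D_\sigma$ of the scheme theoretic
intersection of $\OO_\sigma$ with the pairs of diagonal matrices. It says that
$\D_\sigma$ is Gorenstein and affords the regular representation of $S_n$. They
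proved that it implies the $n!$ result, and checked it by computer for $n\le4$.

Both conjectures were stated for all simple Lie algebras. Haiman later found
that the analogue of the $n!$ result fails for $sp_6$ \cite[\S7.2.1]{H2}.
Ginzburg \cite{G2} obtained, in all types, a Gorenstein algebra affording the
regular representation, but from the normalized isospectral commuting variety
instead of an orbit closure. Neither result decides the conjectures for $sl_n$.

The purpose of this paper is to find the partitions for which they hold.
Suppose that $\sigma$ is not a box with both sides at least $3$. We prove that
the two conjectures are then equivalent, and that they hold if and only if
$\sigma$ or its dual is a hook, $(p,p)$ or $(p+1,p)$ (cf.\ Theorem \ref{main}).
The negative half comes from explicit equations of $\OO_\sigma$. For the
positive half, we climb the sequence of curves $y^2=x^{2k}$ by means of the
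construction which Kraft and Procesi \cite{KP} used for a single matrix. In
particular, Ginzburg's conjecture is true for all boxes with two rows.

One might now expect Ginzburg's conjecture to hold for every box. We show, by
counting covariants, that it fails whenever both sides are at least $4000$
(cf.\ Theorem \ref{box}).

There is nevertheless a version of the main conjecture which is valid for all
$\sigma$. The scheme theoretic asymptotic cone of the associated semisimple
orbit meets the diagonal pairs exactly in $\operatorname{Spec}A_\sigma$ (cf.\
Theorem \ref{cone}). Hence $\D_\sigma$ is always a quotient of $A_\sigma$, and
the first conjecture implies the second.

We do not settle the second conjecture for boxes with both sides at least $3$,
nor the first for boxes whose shorter side lies between $3$ and $3999$. The
results on a single matrix which we use are stated in the appendix.

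\section{Preliminaries}

Let $S=\C[x,y]$ and $R_n=S^{\otimes n}=\C[x_1,y_1,\dots,x_n,y_n]$. For
$\alpha=(i,j)$ write $z^\alpha=x^iy^j$ and $z_s^\alpha=x_s^iy_s^j$. For
$E=\{\alpha_1,\dots,\alpha_k\}\subset\mathbb Z_+^2$ put
$\Delta_E=\det(z_s^{\alpha_t})_{1\le s,t\le k}$. A partition
$\sigma:\sigma_0\ge\sigma_1\ge\cdots$ of $n$ has the diagram
$D_\sigma=\{(i,j):i<\sigma_j\}$, whose elements we call \emph{cells}. Let
$\sigma^\vee$ be the dual partition, and set
$$\Delta_\sigma=\Delta_{D_\sigma},\qquad
J_\sigma=\{f\in R_n:f(\partial)\Delta_\sigma=0\},\qquad A_\sigma=R_n/J_\sigma.$$
The algebra $A_\sigma$ is Gorenstein, its socle is spanned by the class of
$\Delta_\sigma$, and its dimension is $n!$ by \cite{H1}.

Let $\g=gl_n$, let $\h$ be the diagonal matrices, and put $\g^d=\g\oplus\g$ and
$\h^d=\h\oplus\h$, so that $\C[\h^d]=R_n$. For an ideal $I\subset S$ of colength
$n$, let $\e_I\in\g^d$ be the pair of multiplications by $x$ and $y$ in some
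basis of $S/I$. Define the reduced scheme
$$\OO_I=\overline{G\cdot\e_I}\ \cup\ \overline{G\cdot\e_I^{\,t}}.$$
The transposed pair $\e_I^{\,t}$ describes the dual module $(S/I)^*$. If
$I=I(Z)$ for a set $Z$ of $n$ points, then $\OO_Z:=\OO_I$ is a closed orbit
isomorphic to $G/T$. If $I=I_\sigma$ is spanned by the $z^\alpha$ with
$\alpha\notin D_\sigma$, we get $\e_\sigma$ and $\OO_\sigma$, and we put
$\D_\sigma=\C[\OO_\sigma\cap\h^d]$. Since $\OO_\sigma$ consists of traceless
pairs, these are the objects considered in \cite{KT} for $sl_n$.

\begin{thm}\label{main}
Let $\sigma$ be a partition of $n\ge2$ which is not a box with both sides at
least $3$. The following are equivalent.
\begin{enumerate}
\item $\C[\OO_\sigma]\simeq\C[G/T]$ as $G$-modules.
\item $\D_\sigma$ affords the regular representation of $S_n$.
\item $\D_\sigma$ is Gorenstein.
\item One of $\sigma,\sigma^\vee$ is a hook, or is $(p,p)$ or $(p+1,p)$ for some
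$p$.
\end{enumerate}
\end{thm}

The proof is completed at the end of Section \ref{positive}.

\subsection{Multiplicities and degenerations}

Let $V$ be a finite dimensional $G$-module. A \emph{covariant} is an equivariant
polynomial map $F:\g^d\to V$. As $G$ is reductive, the number
$m_I(V):=\dim(\C[\OO_I]\otimes V)^G$ is the rank of the map
$F\mapsto(F(\e_I),F(\e_I^{\,t}))$ on covariants. This rank is a lower
semicontinuous function of the pair. It equals $\dim V^T$ at the commuting pairs
with $n$ distinct joint eigenvalues, and these are dense among all commuting
pairs \cite{MT}. Therefore
\begin{equation}\label{upper}
m_I(V)\le\dim V^T .
\end{equation}

\begin{defn}
The ideal $I$ is \emph{full} if (\ref{upper}) is an equality for all $V$, that
is, if $\C[\OO_I]\simeq\C[G/T]$.
\end{defn}

Fix nonnegative integer weights for $x$ and $y$, and give the same weights to
the entries of $X$ and $Y$ for $(X,Y)\in\g^d$. Unless specified otherwise, the
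weights are $(1,1)$. We write $\gr$ for the ideal of top degree forms, and also
for the associated graded ring. For $I$ of colength $n$, define the
\emph{asymptotic cone}
$$\K_I=\operatorname{Spec}\gr\C[\OO_I]\subset\g^d .$$
This scheme need not be reduced. We write $\K_Z$ when $I=I(Z)$.

\begin{lem}\label{degenerate}
Let $I=\gr I'$. Then $\OO_I\subset\K_{I'}$. Moreover, $I$ is full if and only if
$I'$ is full and $\OO_I=\K_{I'}$.
\end{lem}

\begin{proof}
Let $t\in\C^*$ act on $\g^d$ with the given weights. Take a basis of $S/I'$
adapted to the degree filtration, and let $g_t$ multiply a basis vector of
degree $i$ by $t^{-i}$. Then $g_t(t\cdot\e_{I'})g_t^{-1}$ tends to $\e_I$ as
$t\to0$. So the top form of a function vanishing on $G\cdot\e_{I'}$ vanishes on
$G\cdot\e_I$, and similarly for the transposes. This gives the inclusion. Since
$\gr\C[\OO_{I'}]\simeq\C[\OO_{I'}]$ as $G$-modules, we have
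$m_I(V)\le m_{I'}(V)$, with equality for all $V$ exactly when $\OO_I=\K_{I'}$.
Now use (\ref{upper}).
\end{proof}

\begin{lem}\label{points}
Let $I'=I''\cap I(Z)$ have colength $n$, where $Z$ is a set of $r$ points
outside the zero set of $I''$. Put $L=GL_{n-r}\times(\C^*)^r$. Then
$\OO_{I'}\simeq G\times_L\OO_{I''}$. If $I'$ is full, so is $I''$.
\end{lem}

\begin{proof}
The idempotents of $S/I'=S/I''\times\C^r$ are represented by polynomials.
Evaluating them gives an equivariant morphism $\OO_{I'}\to G/L$ with fibre
$\OO_{I''}$. Hence $m_{I'}(V)=m_{I''}(V'')$, where $V''$ is the space of
$(\C^*)^r$-invariants in $V$. The zero weight space of $V''$ is $V^T$, and every
irreducible $GL_{n-r}$-module occurs in some $V''$. The last assertion follows
by applying (\ref{upper}) to the summands of $V''$.
\end{proof}

\section{The asymptotic cone and the algebra $A_\sigma$}

Regard $D_\sigma=\{(i_s,j_s):1\le s\le n\}$ as a subset of $\C^2$, and put
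$\K_\sigma=\K_{D_\sigma}$. The variety $\OO_{D_\sigma}$ is the orbit of
$$\mathbf h=(h_1,h_2)=(\operatorname{diag}(i_s),\operatorname{diag}(j_s)).$$
Up to scalar matrices, which do not affect top forms, $\mathbf h$ is the
semisimple pair associated with $\e_\sigma$. For $(i,j)\notin D_\sigma$, the
polynomial $\binom xi\binom yj$ vanishes on $D_\sigma$. Thus
$\gr I(D_\sigma)=I_\sigma$, and $\OO_\sigma\subset\K_\sigma$ by Lemma
\ref{degenerate}.

\begin{thm}\label{cone}
For every partition $\sigma$, we have $\C[\K_\sigma\cap\h^d]=A_\sigma$. In
particular, this ring is Gorenstein and affords the regular representation of
$S_n$.
\end{thm}

\begin{proof}
Let $\Omega=S_n\cdot\mathbf h\subset\h^d$, a set of $n!$ points. We first recall
the argument of Garsia and Haiman for the equality $\gr I(\Omega)=J_\sigma$. By
column operations,
$$\det\bigl(e^{i_tx_s+j_ty_s}\bigr)
=\det\bigl((e^{x_s}-1)^{i_t}(e^{y_s}-1)^{j_t}\bigr)
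=\Delta_\sigma+\text{higher terms}.$$
If $f\in I(\Omega)$, then $f(\partial)$ kills the left side, so the top form of
$f$ lies in $J_\sigma$. Both ideals have colength $n!$, so they are equal. In
particular, $A_\sigma$ is the regular representation.

It remains to see that restriction to $\h^d$ maps $\gr I(G\cdot\mathbf h)$ onto
$\gr I(\Omega)$. It clearly maps into it. For the converse we use a determinant
modelled on Haiman's pairing in \cite[\S3.7]{H1}. Let $v_1,\dots,v_n$ be the
standard basis of $\C^n$, and define a linear map $R_n\to\C[\g^d]$,
$f\mapsto\tilde f$, by
$$\prod_s x_s^{a_s}y_s^{b_s}\ \longmapsto\
\det\bigl(X^{a_1}Y^{b_1}v_1,\dots,X^{a_n}Y^{b_n}v_n\bigr).$$
It preserves degrees, and $\tilde f$ restricts to $f$ on $\h^d$. So it suffices
to show that $\tilde f$ vanishes on $G\cdot\mathbf h$ when $f\in I(\Omega)$.

A pair $(X,Y)\in G\cdot\mathbf h$ makes $(\C^n)^{\otimes n}$ an $R_n$-module,
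and $\tilde f(X,Y)$ is a value of the linear form $\det\circ f$ on this module.
This form vanishes on every tensor product of joint eigenvectors. Indeed, either
two factors are proportional, or the joint eigenvalues form a point of $\Omega$.
Hence the form is zero.
\end{proof}

\begin{cor}\label{quotient}
For every partition $\sigma$ of $n\ge2$, the algebra $\D_\sigma$ is a quotient
of $A_\sigma$, and the following are equivalent:
{\rm(a)} $\D_\sigma=A_\sigma$;
{\rm(b)} $\Delta_\sigma\ne0$ in $\D_\sigma$;
{\rm(c)} $\D_\sigma$ is the regular representation;
{\rm(d)} $\D_\sigma$ is Gorenstein.
They hold if $I_\sigma$ is full.
\end{cor}

\begin{proof}
We have $\OO_\sigma\subset\K_\sigma$, with equality if $I_\sigma$ is full. Every
nonzero ideal of $A_\sigma$ contains $\Delta_\sigma$. So only
(d)$\Rightarrow$(b) needs an argument. If (b) fails, the only one dimensional
$S_n$-submodule of $\D_\sigma$ is spanned by $1$, and (d) forces $\D_\sigma=\C$.
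But the linear forms in $X$ which vanish on $\OO_\sigma$ form a $G$-submodule of
$\g^*$, and no proper submodule restricts onto $\h^*$. The same applies to $Y$,
and the ideal of $\OO_\sigma$ is bihomogeneous. Thus $\D_\sigma=\C$ would give
$\e_\sigma=0$, which is false.
\end{proof}

\section{Equations which kill the sign representation}

In this section $B=S/I_\sigma$ and $\mathfrak m=(x,y)$. A cell $\alpha$ is a
\emph{corner} if $\mathfrak m z^\alpha=0$ in $B$. For $\e=(X,Y)$ and
$\alpha=(i,j)$, put $\e^\alpha=X^iY^j$.

\begin{lem}\label{criterion}
Let $\alpha_1,\dots,\alpha_k$ be distinct cells of $\sigma$. Let $\Phi$ be a
$k$-linear form on the $a\times b$ matrices whose antisymmetrization is nonzero.
Suppose that
$$\Phi(P\e^{\alpha_1}Q,\dots,P\e^{\alpha_k}Q)=0$$
for $\e=\e_\sigma$ and $\e=\e_\sigma^{\,t}$, and for all matrices $P$ and $Q$ of
sizes $a\times n$ and $n\times b$. Then $\Delta_\sigma=0$ in $\D_\sigma$.
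\end{lem}

\begin{proof}
For fixed $P$ and $Q$, the left side is a polynomial in $\e$. It vanishes on
$\OO_\sigma$, since a conjugation can be absorbed into $P$ and $Q$. On $\h^d$ we
have $P\e^\alpha Q=\sum_sz_s^\alpha M_s$, where $M_s$ is the product of the
$s$-th column of $P$ and the $s$-th row of $Q$. The $M_s$ are arbitrary matrices
of rank at most one. Rescaling them and extracting the part which is multilinear
in $M_1,\dots,M_k$, we get
$$\sum_{\pi\in S_k}\Phi(M_{\pi(1)},\dots,M_{\pi(k)})\,
z_{\pi(1)}^{\alpha_1}\cdots z_{\pi(k)}^{\alpha_k}=0\quad\text{in }\D_\sigma.$$
Antisymmetrize this under the action of $S_k$ on $\D_\sigma$. With
$E=\{\alpha_1,\dots,\alpha_k\}$, the result is
$$\Bigl(\sum_\pi\operatorname{sgn}(\pi)\,\Phi(M_{\pi(1)},\dots,M_{\pi(k)})\Bigr)
\Delta_E=0 .$$
Matrices of rank one span all matrices, so the scalar factor is nonzero for
suitable $M_s$. Hence $\Delta_E$ and its $S_n$-translates vanish in $\D_\sigma$.
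By the Laplace expansion along the columns indexed by $E$, so does
$\Delta_\sigma$.
\end{proof}

\begin{lem}\label{overlap}
Let $\alpha_0,\dots,\alpha_l$ be distinct cells of $\sigma$ such that $\alpha_0$
and $\alpha_1$ are corners. Suppose that an ideal $\mathfrak a\subset S$ of
colength less than $l$ annihilates $z^{\alpha_1},\dots,z^{\alpha_l}$ in $B$. Then
$\Delta_\sigma=0$ in $\D_\sigma$.
\end{lem}

\begin{proof}
Denote the two columns of an $l\times2$ matrix $M$ by $M'$ and $M''$. Define
\begin{multline*}
\Phi(M_0,\dots,M_l)=(M_0)_{11}\det(M_1'',M_2',\dots,M_l')\\
-(M_0)_{12}\det(M_1',M_2',\dots,M_l').
\end{multline*}
In terms of the coordinate functions $\xi_{ij}$, the image of $\Phi$ in the
exterior algebra is
$$\bigl((l-1)!+l!\bigr)\,\xi_{11}\wedge\xi_{12}\wedge\xi_{21}\wedge\cdots
\wedge\xi_{l1}\ne0 .$$
Put $M_t=P\e^{\alpha_t}Q$. If $\e=\e_\sigma$, then $\e^{\alpha_0}$ and
$\e^{\alpha_1}$ kill the hyperplane $\mathfrak mB$. So all rows of $M_0$ and
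$M_1$ are multiples of one vector. This gives
$(M_0)_{11}M_1''=(M_0)_{12}M_1'$, and $\Phi$ vanishes. If $\e=\e_\sigma^{\,t}$,
the images of $\e^{\alpha_1},\dots,\e^{\alpha_l}$ lie in $(B/\mathfrak aB)^*$,
which has dimension less than $l$. So both determinants vanish. Now apply Lemma
\ref{criterion}.
\end{proof}

\begin{lem}\label{plus}
If $\sigma=((b+1)^c,1)$ with $b,c\ge2$, then $\Delta_\sigma=0$ in $\D_\sigma$.
\end{lem}

\begin{proof}
Take the four cells $(b,c-1)$, $(b-1,c-1)$, $(b,c-2)$, $(0,c)$. Let $\Phi$ be a
nonzero alternating $4$-linear form on the $2\times2$ matrices. Each of the four
monomials maps the hyperplane $\mathfrak mB$ into the line spanned by
$x^by^{c-1}$. Given $P$ and $Q$, choose nonzero $u\in\C^2$ and
$\varphi\in(\C^2)^*$ with $Qu\in\mathfrak mB$ and $\varphi P(x^by^{c-1})=0$. The
four matrices $P\e_\sigma^\alpha Q$ lie in the hyperplane
$\{M:\varphi Mu=0\}$, so they are linearly dependent. By transposition, the same
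dependence holds for $\e_\sigma^{\,t}$. Apply Lemma \ref{criterion}.
\end{proof}

\begin{prop}\label{negative}
Suppose that $\sigma$ is neither a box nor a hook, and that neither $\sigma$ nor
$\sigma^\vee$ has the form $(p+1,p)$. Then $\Delta_\sigma=0$ in $\D_\sigma$.
\end{prop}

\begin{proof}
If $\sigma$ has at least three corners, apply Lemma \ref{overlap} to three of
them, with $l=2$ and $\mathfrak a=\mathfrak m$. Otherwise
$\sigma=((a+b)^c,a^d)$ with $a,b,c,d\ge1$, and the corners are
$\alpha_0=(a+b-1,c-1)$ and $\alpha_1=(a-1,c+d-1)$. We may pass to $\sigma^\vee$
by exchanging $x$ and $y$. This exchanges $(a,b)$ and $(c,d)$.

If $a,b\ge2$, apply Lemma \ref{overlap} with $l=3$, $\mathfrak a=(x^2,y)$,
$\alpha_2=\alpha_0-(1,0)$ and $\alpha_3=\alpha_1-(1,0)$. The case $c,d\ge2$ is
dual. So assume that $\min(a,b)=\min(c,d)=1$. The case $a=c=1$ is a hook. Up to
duality, two cases remain.

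If $b=d=1$, the hypothesis gives $a,c\ge2$. Apply Lemma \ref{overlap} with $l=4$,
$\mathfrak a=\mathfrak m^2$, and with $\alpha_2,\alpha_3,\alpha_4$ equal to
$(a,c-2)$, $(a-1,c-1)$, $(a-2,c)$.

If $a=d=1$, the hypothesis gives $b,c\ge2$, and Lemma \ref{plus} applies.
\end{proof}

\section{Hooks and two row partitions}\label{positive}

Fix $p\ge1$, and put $n=2p$ throughout this section. Consider the ideals
$$I_k^-=(x^p,\ y^2-x^{2k})\quad(k\ge0),\qquad
I_k^+=(x^{p+1},\ x^py,\ y^2-x^{2k})\quad(k\ge1),$$
of colengths $n$ and $n+1$. Let
$$Z_k^-=\{(i,\pm i^k):1\le i\le p\},\qquad Z_k^+=Z_k^-\cup\{(0,0)\}.$$
In connection with $I_k^\pm$ and $Z_k^\pm$ we use the weights $(1,k)$. Then
$\gr I(Z_k^\pm)=I_k^\pm$: the generators are visibly top forms, and the colengths
agree. We shall prove fullness along the chain
$$I_0^-,\ I_1^+,\ I_1^-,\ I_2^+,\ I_2^-,\ \dots .$$
The induction also carries an estimate of depth.

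For a square matrix $X$, let $s(X)$ be the dimension of its centralizer. If $X$
is nilpotent of Jordan type $\lambda$, then $s(X)=\sum_i(\lambda_i^\vee)^2$.

\begin{defn}
A closed subscheme $\mathcal Y$ of the space of pairs $(X,Y)$ has \emph{property}
$(P_r)$ if $\depth_\xi\mathcal Y\ge(s(X(\xi))-r)/2$ at every point $\xi$ of
$\mathcal Y$, closed or not.
\end{defn}

We use the standard properties of depth and grade, as in \cite{BH}. The grade of
an ideal is the minimum of the depths at the points of its zero set. It is also
the first degree in which the local cohomology with that support is nonzero. Let
$\mathfrak a_c$ be the homogeneous ideal of the closed set $\{s(X)\ge c\}$. Then
$(P_r)$ says that, for every $c$, the grade of $\mathfrak a_c$ on
$\C[\mathcal Y]$ is at least $(c-r)/2$.

\begin{lem}\label{base}
The ideal $I_0^-$ is full, and $\OO_{I_0^-}$ has property $(P_{4p})$.
\end{lem}

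\begin{proof}
The eigenspaces of $Y$ give $\OO_{I_0^-}=G\times_L(\mathcal N\times\mathcal N)$,
where $L=GL_p\times GL_p$ and $\mathcal N$ is the nilpotent cone of $gl_p$. By
Theorem \ref{kostant}, the ideal is full and this variety is Cohen--Macaulay. The
stratum defined by the conjugacy classes of $X_1,X_2\in\mathcal N$ has
codimension $s(X_1)+s(X_2)-2p$. This is at least $s(X_1\oplus X_2)/2-2p$, because
$a^2+b^2\ge(a+b)^2/2$.
\end{proof}

The next proof uses one step of the construction of Kraft and Procesi \cite{KP},
with a second matrix inserted. On joint eigenvalues, it adds the origin after
applying the blow-down $(x,y)\mapsto(x,xy)$.

\begin{lem}\label{up}
Suppose that $I_k^-$ is full and that $\OO:=\OO_{I_k^-}$ has property $(P_{4p})$.
Then $\K:=\K_{Z_{k+1}^+}$ has property $(P_{4p+1})$.
\end{lem}

\begin{proof}
Let $\mathcal M$ be the space of pairs of linear maps $P:\C^{n+1}\to\C^n$ and
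$Q:\C^n\to\C^{n+1}$. Let $\mathcal W\subset\OO\times\mathcal M$ be the subscheme
defined by the $n^2$ equations $PQ=X$. Take a point $w\in\mathcal W$ over
$\xi\in\OO$. Below, $X$ and $QP$ are evaluated at $w$.

By Theorem \ref{kp}, the pairs in $\mathcal M$ with $PQ$ equal to a given
nilpotent $X$, and with $QP$ of a given Jordan type, form a set of dimension at
most
$$n(n+1)+\tfrac12\bigl((n+1)^2-s(QP)\bigr)-\tfrac12\bigl(n^2-s(X)\bigr).$$
Its codimension in $\mathcal M$ is thus at least $n^2+(s(QP)-s(X)-1)/2$. The
depth of $\OO\times\mathcal M$ at $w$ is the sum of $\depth_\xi\OO$ and the
codimension of $w$ in the fibre over $\xi$. Hence
\begin{equation}\label{depth}
\depth_w(\OO\times\mathcal M)\ \ge\ n^2+\tfrac12\bigl(s(QP)-4p-1\bigr).
\end{equation}
Now $(QP)^{p+1}=QX^pP=0$. The sum of the squares of $p+1$ integers with sum
$2p+1$ is at least $4p+1$. So $s(QP)\ge4p+1$, and the depth in (\ref{depth}) is
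at least $n^2$ for every $w$. Therefore the entries of $PQ-X$ form a regular
sequence at each point of $\mathcal W$, and
\begin{equation}\label{depthW}
\depth_w\mathcal W\ge\tfrac12\bigl(s(QP)-4p-1\bigr).
\end{equation}

By the first fundamental theorem \cite{Pr}, the algebra $\C[\mathcal W]^{GL_n}$
is generated by the traces of the words $M$ in $X,Y$ and by the entries of the
matrices $QMP$. On $\OO$ the traces are constant, $XY=YX$ and $Y^2=X^{2k}$.
Moreover, $QX^i=(QP)^iQ$ on $\mathcal W$. So the entries of $QP$ and $QYP$
generate $\C[\mathcal W]^{GL_n}$.

We claim that these generators identify $\C[\mathcal W]^{GL_n}$ with $\C[\K]$.
Define $\mathcal W_1\subset\OO_{Z_k^-}\times\mathcal M$ by $PQ=X$. Here $X$ is
invertible, so $\mathcal W_1$ is smooth and
$\C^{n+1}=\operatorname{im}Q\oplus\ker P$. The pair $(QP,QYP)$ is isomorphic to
$(X,XY)$ on the first summand and is zero on the second. Hence the kernel of the
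corresponding homomorphism
$$\phi:\C[gl_{n+1}^d]\to\C[\mathcal W_1]^{GL_n}$$
is the ideal of $\OO_{Z_{k+1}^+}$. Give $X,Y,P,Q$ the weights $1,k,1,0$. Then
$\phi$ respects the filtrations, for the weights $(1,k+1)$ on the source. By
Lemma \ref{degenerate}, $\gr\C[\OO_{Z_k^-}]=\C[\OO]$. The Koszul complex of
$PQ-X$ over $\C[\OO\times\mathcal M]$ is acyclic, so
$\gr\C[\mathcal W_1]=\C[\mathcal W]$. Taking invariants commutes with $\gr$, and
by the preceding paragraph $\gr\phi$ maps onto $\C[\mathcal W]^{GL_n}$.
Consequently $\ker(\gr\phi)=\gr(\ker\phi)$, which is the claim.

Thus $\C[\K]$ is a direct summand of $\C[\mathcal W]$ as a $\C[\K]$-module. The
same is then true of their local cohomology with support in $\mathfrak a_c$. So
the grade of $\mathfrak a_c$ on $\C[\K]$ is at least its grade on
$\C[\mathcal W]$, which is at least $(c-4p-1)/2$ by (\ref{depthW}).
\end{proof}

To deduce that $\K$ is reduced, we need the following local model.

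\begin{lem}\label{model}
For $l\ge1$, let $\mathcal T_{p,l}\subset\C^{3p}$ be the scheme of triples
$a,b,c\in\C[x]/(x^p)$ satisfying $xa^2+bc=x^{2l-1}$. It is reduced, of pure
dimension $2p$, and the open set where $(b(0),c(0))\ne(0,0)$ is dense.
\end{lem}

\begin{proof}
On this open set one can solve for $b$ or for $c$, so it is smooth of dimension
$2p$. We show that its complement has dimension $2p-1$. Then $\mathcal T_{p,l}$
is a generically smooth complete intersection, and the lemma follows.

For $p=1$ the complement is a line. For $p\ge2$ write $b=xb'$ and $c=xc'$. The
equation becomes
$$a^2+xb'c'\equiv x^{2l-2}\pmod{x^{p-1}}.$$
If $l=1$, then $b',c'$ are arbitrary, and they determine $a$ modulo $x^{p-1}$ up
to sign. The dimension is $2(p-1)+1$. If $l\ge2$, then $a=xa'$ and
$$xa'^2+b'c'\equiv x^{2l-3}\pmod{x^{p-2}}.$$
So the complement is $\mathcal T_{p-2,l-1}\times\C^3$ as a set, where
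$\mathcal T_{0,l-1}$ is a point. By induction its dimension is $2(p-2)+3$.
\end{proof}

\begin{lem}\label{reduced}
Let $l\ge1$. If $\K=\K_{Z_l^+}$ has property $(P_{4p+1})$, then
$\K=\OO_{I_l^+}$, and $I_l^+$ is full.
\end{lem}

\begin{proof}
Let $\mathcal X$ be the closure of
$\{(tX,t^lY,t):(X,Y)\in\OO_{Z_l^+},\ t\ne0\}$, and let $\mathcal U$ be the closure
of its image under the map which forgets the second matrix. Both are flat over
the $t$-line, and $\mathcal X_0=\K$. By Theorem \ref{sheet}, $\mathcal U_0$ is the
reduced closure of the nilpotent class of type $(p+1,p)$. On the boundary of this
class $s(X)>4p+1$. By $(P_{4p+1})$, all associated points of $\K$ therefore lie in
the open set $\K^\circ$ where $X$ has type $(p+1,p)$. We know that
$\OO_{I_l^+}\subset\K$. So it suffices to prove that the ideal of $\OO_{I_l^+}$
vanishes on the scheme $\K^\circ$.

Put $\chi=\prod_{i=1}^p(x-it)$. Let $X_t$ be the matrix, in the monomial basis, of
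multiplication by $x$ on
$$E_t=\C[x]/(x\chi)\ \oplus\ \C[x]/(\chi).$$
Consider the map $GL_{n+1}\times\C\to\mathcal U$ given by
$(g,t)\mapsto(gX_tg^{-1},t)$. Its source and target are flat over the $t$-line, and
on each fibre it is the orbit map onto an open orbit in a reduced scheme. So it is
smooth. The pull-back of $\mathcal X$ is $GL_{n+1}\times\mathcal X'$, where
$$\mathcal X'=\{(Y,t):(X_t,Y,t)\in\mathcal X\}.$$
Hence $\mathcal X'$ is flat over the $t$-line, and
$GL_{n+1}\times\mathcal X'_0\to\K^\circ$ is smooth and surjective.

Over $t\ne0$, the scheme $\mathcal X'$ is reduced. It consists of the
$\C[x]$-endomorphisms of $E_t$ which vanish at $x=0$ and have the eigenvalues
$\pm x^l$ at each root of $\chi$. These are the matrices
$$Y=\begin{pmatrix}xa&xb\\ c&-xa\end{pmatrix},\qquad
a,b,c\in\C[x]/(\chi),\qquad xa^2+bc=x^{2l-1}.$$
Representing $a,b,c$ by polynomials of degree less than $p$, these conditions
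define a closed subscheme over the whole $t$-line. By flatness it contains
$\mathcal X'$. Thus $\mathcal X'_0\subset\mathcal T_{p,l}$.

At a point of $\mathcal T_{p,l}$, the pair $(X_0,Y)$ makes $E_0$ a module over
$B=S/I_l^+$, of dimension $\dim B$. If $c(0)\ne0$, it is generated by $(1,0)$, so
it is isomorphic to $B$. If $b(0)\ne0$, its socle is the line spanned by
$(x^p,0)$, so it is isomorphic to $B^*$. By Lemma \ref{model}, the ideal of
$\OO_{I_l^+}$ vanishes on the scheme $\mathcal T_{p,l}$. Hence it vanishes on
$\mathcal X'_0$, and so on $\K^\circ$. Fullness follows from Lemma
\ref{degenerate}.
\end{proof}

\begin{lem}\label{down}
Let $l\ge1$. If $I_l^+$ is full and $\OO_{I_l^+}$ has property $(P_{4p+1})$, then
$I_l^-$ is full and $\OO_{I_l^-}$ has property $(P_{4p})$.
\end{lem}

\begin{proof}
The ideal $I'=I_l^-\cap(x-1,y-1)$ has colength $n+1$. It contains $y^2-x^{2l}$,
$x^p(x-1)$ and $x^p(y-1)$. So $\gr I'=I_l^+$ for the weights $(1,l)$. By Lemmas
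\ref{degenerate} and \ref{points}, the ideal $I_l^-$ is full and
$\gr\C[\OO_{I'}]=\C[\OO_{I_l^+}]$.

The weights are positive, so the grade of $\mathfrak a_c$ on this graded ring is
attained by a homogeneous regular sequence. Such a sequence is also regular on
$\C[\OO_{I'}]$ along its zero set. Thus $\OO_{I'}$ has property $(P_{4p+1})$.
Finally, $GL_{n+1}\times\OO_{I_l^-}$ is faithfully flat over both $\OO_{I'}$ and
$\OO_{I_l^-}$, by Lemma \ref{points}. Faithfully flat base change preserves
grades, and $s(X\oplus1)=s(X)+1$ for nilpotent $X$. This gives $(P_{4p})$.
\end{proof}

\begin{prop}\label{full}
If $\sigma$ is a hook, $(p,p)$ or $(p+1,p)$, then $I_\sigma$ is full.
\end{prop}

\begin{proof}
By induction with Lemmas \ref{base}, \ref{up}, \ref{reduced} and \ref{down}, all
the ideals $I_k^\pm$ are full. For $2k>p$ they are $I_{(p,p)}$ and $I_{(p+1,p)}$.

A linear change of $x,y$ induces an automorphism of $\g^d$ which commutes with
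conjugation and transposition, so it preserves fullness. Since
$I_1^+=(y^2-x^2)+(x,y)^{p+1}$, the ideal $(xy,x^{p+1},y^{p+1})$ is full. Let
$I''=(xy,x^{a+1},y^{b+1})$ be the ideal of any hook. Take $p\ge a,b$ and
$$Z=\{(i,0):1\le i\le p-a\}\cup\{(0,j):1\le j\le p-b\}.$$
Then $\gr(I''\cap I(Z))=(xy,x^{p+1},y^{p+1})$. So $I''$ is full by Lemmas
\ref{degenerate} and \ref{points}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{full} and the symmetry in $x,y$ give (4)$\Rightarrow$(1).
Corollary \ref{quotient} gives (1)$\Rightarrow$(2)$\Leftrightarrow$(3). A box with
a side at most $2$ satisfies (4). If $\sigma$ is not a box, then
(3)$\Rightarrow$(4) follows from Corollary \ref{quotient} and Proposition
\ref{negative}.
\end{proof}

\begin{remark}
Both conjectures hold for all partitions of $n\le5$. For $n=6$ they fail exactly
for $(3,2,1)$, $(4,2)$ and $(2,2,1,1)$.
\end{remark}

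\section{Large box partitions}

Let $\sigma=(p^q)$, $n=pq$, $B=S/(x^p,y^q)$ and $\e=\e_\sigma$. Since
$B\simeq B^*$, we have $\OO_\sigma=\overline{G\cdot\e}$.

\begin{thm}\label{box}
If $p,q\ge4000$, then $\C[\overline{G\cdot\e}]$ is not isomorphic to $\C[G/T]$ as a
$G$-module.
\end{thm}

We shall see that fullness would produce more linearly independent polynomials of
small weight than there are monomials to support them.

Assume that $I_\sigma$ is full. For $m\ge1$, let $V$ be the space of polynomials
$f(v_1,\dots,v_6)$ in six vectors of $\C^n$ which are homogeneous of total degree
$mn$, with the action
$$(gf)(v_1,\dots,v_6)=(\det g)^m f(g^{-1}v_1,\dots,g^{-1}v_6).$$
Then $V^T\simeq(S^m\C^6)^{\otimes n}$ has dimension $N=\binom{m+5}5^n$. By
fullness, the values of the covariants at $\e$ form a subspace $E\subset V$ of
dimension $N$. Choose bihomogeneous covariants $F_1,\dots,F_N$ whose values at
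$\e$ are a basis of $E$. Let $(\bar a,\bar b)$ be the average of their bidegrees.

The divisibility used in the next lemma is the familiar one for the restriction of
a covariant to a Cartan subalgebra (cf.\ \cite{KNV}).

\begin{lem}\label{degree}
There are numbers $\rho_m$, tending to $256/693$ as $m\to\infty$, such that
$$\bar a\ge\tfrac12mn(p-1)\rho_m,\qquad\bar b\ge\tfrac12mn(q-1)\rho_m.$$
\end{lem}

\begin{proof}
The pair $\e$ is a limit of conjugates of nonzero multiples of $\mathbf h$. So the
$F_\nu(\mathbf h)$ are linearly independent, and form a basis of $V^T$. For
$X=\operatorname{diag}(x_1,\dots,x_n)$, the determinant $\delta(X)$ of the vectors
$F_\nu(X,h_2)\in V^T$ is therefore a nonzero homogeneous polynomial of degree
$N\bar a$.

Let $s\ne t$ index two cells in the same row. The matrix unit $E_{st}$ commutes
with $h_2$, so every covariant satisfies
$$F(X+uE_{st},h_2)=\exp\Bigl(\frac{uE_{st}}{x_t-x_s}\Bigr)F(X,h_2).$$
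The left side is a polynomial in $X$ and $u$. Hence $E_{st}^{\,l}F(X,h_2)$ is
divisible by $(x_s-x_t)^l$ for every $l$. Write $V^T=\bigoplus_lV_l^T$, where
$V_l^T$ lies in the isotypic component of highest weight $2l$ for the subgroup
$SL_2$ attached to $s,t$. The operator $E_{st}^{\,l}$ preserves the isotypic
components and is injective on $V_l^T$. So the $V_l^T$-component of $F(X,h_2)$ is
divisible by $(x_s-x_t)^l$. Put
$$\rho_m=\frac1{mN}\sum_l l\dim V_l^T .$$
Then $\delta$ is divisible by $(x_s-x_t)^{mN\rho_m}$. There are $n(p-1)/2$ such
pairs $\{s,t\}$, which gives the first inequality. The second follows by exchanging
rows and columns.

By Cauchy's formula, $\dim V_l^T$ is $\binom{m+5}5^{n-2}$ times the dimension of
the irreducible $GL_6$-module of highest weight $(m+l,m-l)$. By Weyl's formula, for
$0\le l\le m$,
$$\frac{\dim V_l^T}N=\frac{2l+1}5\binom{m+l+5}4\binom{m-l+4}4\binom{m+5}5^{-2}.$$
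Therefore $\rho_m$ tends to
$$10\int_0^1u^2(1-u^2)^4\,du=\int_0^1(1-u^2)^5\,du=\frac{256}{693}.\qedhere$$
\end{proof}

Identify $\C^n$ with $B$, and write $v_r=\sum_\alpha v_{r,\alpha}z^\alpha$. Give the
variable $v_{r,(i,j)}$ the $x$-weight $i$ and the $y$-weight $j$.

\begin{lem}\label{monomials}
There are $N$ distinct monomials in the $5n$ variables $v_{r,\alpha}$, $r\le5$,
whose average degree is $5mn/6$, and whose average $x$-weight and $y$-weight are at
most $\frac12mn(p-1)(1-\rho_m)$ and $\frac12mn(q-1)(1-\rho_m)$.
\end{lem}

\begin{proof}
Let $g\in G$ multiply $x^iy^j$ by $t_1^it_2^j$. Conjugation by $g$ multiplies the
two components of $\e$ by $t_1$ and $t_2$. So if $F$ has bidegree $(a,b)$, then
$gF(\e)=t_1^at_2^bF(\e)$. This means that $F(\e)$ is homogeneous of $x$-weight
$\frac12mn(p-1)-a$ and of $y$-weight $\frac12mn(q-1)-b$. By Lemma \ref{degree}, the
average weights on $E$ satisfy the stated bounds.

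The action of $GL_6$ on $V$ commutes with $G$, so it preserves $E$. Thus $E$ has a
third, compatible grading by the total degree in $v_1,\dots,v_5$. By the symmetry in
the six vectors, the average of this degree is $5mn/6$.

Multiplication by a unit $u\in B$ centralizes $\e$. So every $f\in E$ satisfies
$f(uv_1,\dots,uv_6)=(\det u)^mf(v_1,\dots,v_6)$. Since the units are dense in $B$,
the substitution $v_6=1$ is injective on $E$. It preserves the three gradings. Take
the leading monomials of its image, for any monomial order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{box}]
Put $\eta=\frac1{2p}+\frac1{2q}$. For $\alpha=(i,j)$, give $v_{r,\alpha}$ the positive
weight
$$w_\alpha=\frac{i+\frac12}p+\frac{j+\frac12}q+\frac3{100}
=\frac ip+\frac jq+\eta+\frac3{100}.$$
Keep $p,q$ fixed and let $m\to\infty$. The average weight $\bar w$ of the monomials in
Lemma \ref{monomials} is at most $mn(\beta+o(1))$, where
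$$\beta=\frac{437}{693}(1-\eta)+\frac56\Bigl(\eta+\frac3{100}\Bigr).$$
For $\theta>0$, compare these $N$ monomials with the set of all monomials in the $5n$
variables. By the convexity of the exponential function,
$$Ne^{-\theta\bar w}\le\prod_{\alpha\in D_\sigma}(1-e^{-\theta w_\alpha})^{-5}.$$
Take $\theta=5/(m\beta)$. Since $\log N=5n\log m-n\log120+o(1)$, we obtain
$$5n\log m-n\log120-5n\ \le\ 5n\log\frac{m\beta}5-5\sum_\alpha\log w_\alpha+o(1).$$
The terms in $\log m$ cancel, and in the limit
\begin{equation}\label{count}
\frac1n\sum_\alpha\log w_\alpha\ \le\ 1+\frac15\log120+\log\frac\beta5 .
\end{equation}

The left side is a midpoint sum for a concave function on the unit square. So it is at
least
\begin{align*}
\int_0^1\!\!\int_0^1\log(u+v+0.03)\,du\,dv
&=\frac{2.03^2\log2.03-2\cdot1.03^2\log1.03+0.03^2\log0.03-3}2\\
&=-0.0740645\ldots
\end{align*}
On the other hand, $\eta\le1/4000$ gives $\beta<0.655643$. So the right side of
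(\ref{count}) is less than
$$1+\tfrac15\log120+\log0.1311286=-0.0740784\ldots$$
This is a contradiction. The two evaluations use the following values, each correct to
within $10^{-8}$:
\begin{gather*}
\log2.03=0.70803579,\quad\log1.03=0.02955880,\quad\log0.03=-3.50655790,\\
\log120=4.78749174,\quad\log0.1311286=-2.03157676.\qedhere
\end{gather*}
\end{proof}

\begin{remark}
(a) By Lemma \ref{degenerate}, Theorem \ref{box} says that
$\overline{G\cdot\e}\subsetneq\K_\sigma$. We do not expect the number $4000$ to be
close to optimal.

(b) The proof gives no bound on the degree of an equation separating these two schemes.
It therefore does not decide whether $\D_\sigma=A_\sigma$ for large boxes.
\end{remark}

\section{Appendix: Conjugacy classes of matrices}

We state the three known results used in Section \ref{positive}. The first is due to
Kostant \cite{Ko}.

\begin{thm}\label{kostant}
The nilpotent cone $\mathcal N\subset gl_n$ is a complete intersection, and
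$\C[\mathcal N]\simeq\C[G/T]$ as $G$-modules.
\end{thm}

The second is contained in \cite[\S4 and Proposition 5.3]{KP}. We write $C_M$ for the
conjugacy class of a matrix $M$.

\begin{thm}\label{kp}
The group $GL_a\times GL_b$ has finitely many orbits on the pairs of linear maps
$P:\C^b\to\C^a$, $Q:\C^a\to\C^b$ with $PQ$ nilpotent. The orbit of $(P,Q)$ has dimension
at most $ab+\frac12(\dim C_{PQ}+\dim C_{QP})$.
\end{thm}

The third combines the work of Borho and Kraft on sheets \cite{BK} with the normality
theorem of \cite{KP}.

\begin{thm}\label{sheet}
Let $M$ be a diagonalizable matrix whose eigenvalue multiplicities form the partition
$\lambda$. Then $\gr I(C_M)$ is the radical ideal of the closure of the nilpotent class
of Jordan type $\lambda^\vee$.
\end{thm}

\end{document}
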